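\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\av}{\overline{\alpha}}

\begin{document}
\title{Average Independent Sets of Triangle-Free Graphs\\ of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\av(G)$ be the average size of the independent sets of a finite graph $G$. Davies, Jenssen, Perkins and Roberts proved that a triangle-free graph with $n$ vertices and maximum degree $d$ satisfies $\av(G)\geq(1-o(1))n(\log d)/d$. They asked whether this bound is tight when $d$ grows with $n$. We answer this question for every $d$: among triangle-free graphs of maximum degree at most $d$, the least value of $\av(G)$ is
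$$(1+o(1))\max\Big\{\frac{n\log d}{d},\ \sqrt{2n\log2}\Big\}.$$
In particular, the least average over all triangle-free graphs on $n$ vertices is asymptotic to $\sqrt{2n\log 2}$. So the analogue of the Ramsey number $R(3,k)$ for the average independent set is $(1+o(1))k^{2}/(2\log2)$.

The lower bound rests on a new entropy inequality, which bounds the number of independent sets of a triangle-free graph in terms of their average size. The asymptotic formulas extend to the hard-core model at every fixed fugacity.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $G$ is a finite simple graph on $n\geq1$ vertices, and logarithms are natural. A set of vertices is \textbf{independent} if it contains no edge. We write $x_{m}(G)$ for the number of independent sets with $m$ elements, $i(G)=\sum_{m}x_{m}(G)$ for their total number, and $\alpha(G)$ for their largest size. The \textbf{average size} of an independent set is
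$$\av(G):=\frac{1}{i(G)}\sum_{m\geq0}m\,x_{m}(G).$$
A complete graph has $\av(G)<1$. Our subject is how small $\av(G)$ can be once triangles are forbidden. This quantity arises in several places.
\begin{itemize}
\item In Ramsey theory, estimating $\av(G)$ is a standard way to bound $\alpha(G)$ from below \cite{shearer95,alon96,djpr}.
\item In statistical physics, $\av(G)$ is the expected number of particles in the hard-core lattice gas.
\item In enumeration, integrating a weighted form of $\av(G)$ gives bounds on $i(G)$ \cite{djpr}.
\end{itemize}

For the largest independent set, the order of magnitude is due to Ajtai, Koml\'os and Szemer\'edi \cite{aks} and Kim \cite{kim}. The leading constant is open, and the best bounds are the following.

\begin{theorem}[\cite{shearer83,hhkp}]\label{ramsey}
The minimum of $\alpha(G)$ over triangle-free graphs on $n$ vertices is between $(2^{-1/2}-o(1))\sqrt{n\log n}$ and $(1+o(1))\sqrt{n\log n}$.
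\end{theorem}

When the degrees are bounded, the average size is understood.

\begin{theorem}[{\cite[Theorem 1]{djpr}}]\label{djprthm}
A triangle-free graph on $n$ vertices with maximum degree $d$ satisfies
$$\av(G)\geq(1-o_{d}(1))\frac{n\log d}{d}.$$
The constant $1$ is best possible.
\end{theorem}

The examples showing tightness in \cite{djpr} are random $d$-regular graphs, with $d$ fixed and $n\to\infty$. The authors posed the following question, together with the corresponding one for $i(G)$.

\begin{question}[{\cite[Section 1.1]{djpr}}]\label{mainq}
Is the constant in Theorem \ref{djprthm} tight when $d$ grows with $n$, for example when $d=n^{c}$ with $0<c<1$?
\end{question}

For large $d$, Theorem \ref{djprthm} says very little. One can avoid this difficulty when studying $\alpha(G)$, because a neighborhood in a triangle-free graph is independent, so that $\alpha(G)\geq d$. However, a single large independent set need not affect the average. It does so only when its $2^{d}$ subsets compete with all of the other independent sets.

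Subadditivity of entropy gives, for any graph,
\begin{equation}\label{trivial}
\log i(G)\leq\av(G)\log\frac{en}{\av(G)}.
\end{equation}
Combining \eqref{trivial} with $i(G)\geq2^{d}$ and Theorem \ref{djprthm} shows that every triangle-free graph has $\av(G)\geq(1-o(1))\sqrt{n\log2}$. Theorem \ref{ramsey} provides examples with $\av(G)=O(\sqrt{n\log n})$. To our knowledge, the order of magnitude of the minimum has not previously been determined. For lower bounds on $i(G)$ itself, see \cite{cdm,djpr,bhk}.

\subsection{The Hard-Core Model}

It is useful to weight independent sets according to their size.

\begin{definition}
Let $\lambda>0$. The \textbf{hard-core model} on $G$ with \textbf{fugacity} $\lambda$ is the law $\P_{\lambda}$ of a random independent set $\mathbf{I}$ such that
$$\P_{\lambda}(\mathbf{I}=I)=\frac{\lambda^{|I|}}{Z_{G}(\lambda)},\qquad Z_{G}(\lambda):=\sum_{m\geq0}x_{m}(G)\lambda^{m}.$$
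Let $\av_{G}(\lambda):=\E_{\lambda}|\mathbf{I}|$. Thus $\av_{G}(1)=\av(G)$ and $Z_{G}(1)=i(G)$.
\end{definition}

\subsection{Our Contribution}

For a fixed $\lambda>0$, put
$$\kappa=\kappa(\lambda):=\sqrt{2\log(1+\lambda)}.$$

\begin{theorem}[\textbf{Main; The Smallest Average}]\label{main}
Fix $\lambda>0$.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is $\delta>0$ such that, for all large $n$, every triangle-free graph on $n$ vertices satisfies
$$\P_{\lambda}\big(|\mathbf{I}|\leq(\kappa-\eta)\sqrt{n}\big)\leq n^{-\delta\sqrt{n}}.$$
\item[(ii)] There are triangle-free graphs $G_{n}$ on $n$ vertices for which $|\mathbf{I}|/\sqrt{n}\to\kappa$, both in probability and in expectation.
\end{itemize}
Consequently, the minimum of $\av_{G}(\lambda)$ over all triangle-free graphs on $n$ vertices is $(\kappa+o(1))\sqrt{n}$.
\end{theorem}

For the uniform distribution the constant is $\sqrt{2\log2}\approx1.177$. So the factor $\sqrt{\log n}$ of Theorem \ref{ramsey} disappears for the average, and the leading constant can be found. The next theorem answers Question \ref{mainq}.

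\begin{theorem}[\textbf{Second Main Theorem; Every Maximum Degree}]\label{degthm}
Fix $\lambda>0$. As $d\to\infty$, uniformly in $n\geq d$, the minimum of $\av_{G}(\lambda)$ over triangle-free graphs with $n$ vertices and maximum degree at most $d$ is
$$(1+o(1))\max\Big\{\frac{n\log d}{d},\ \kappa\sqrt{n}\Big\}.$$
\end{theorem}

Hence Theorem \ref{djprthm} is tight precisely when
$$d\leq(1+o(1))\frac{\sqrt{n}\log n}{\sqrt{8\log2}}.$$
For $d=n^{c}$, this means $c\leq1/2$.

The new ingredient in the lower bound is that forbidding triangles halves the leading term of \eqref{trivial}. No assumption on the degrees is needed.

\begin{theorem}[\textbf{Counting from the Average}]\label{entthm}
Every triangle-free graph $G$ on $n$ vertices satisfies
$$\log i(G)\leq\av(G)\Big(\frac{1}{2}\log\frac{n}{\av(G)}+\log\log\frac{en}{\av(G)}+3\Big).$$
\end{theorem}

The constant $1/2$ is best possible (Remark \ref{sharprk}), and disjoint unions of large cliques show that some hypothesis on $G$ is necessary. One consequence is that graphs with the smallest average are far from being Ramsey graphs.

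\begin{cor}\label{rigid}
Suppose $G_{n}$ is triangle-free on $n$ vertices and $\av(G_{n})=(1+o(1))\sqrt{2n\log2}$. Then the maximum degree and the independence number of $G_{n}$ are both $(1+o(1))\sqrt{n}\log n/\sqrt{8\log2}$.
\end{cor}

The proofs have two parts.
\begin{itemize}
\item[(1)] We reveal a random independent set in a random order, as in Radhakrishnan's proof of Br\'egman's theorem \cite{radha}. A vertex contributes no entropy once an occupied neighbor has been seen. We bound the probability that none has been seen by combining the local conditioning of \cite{shearer95,alon96,djpr} with H\"older's inequality (Lemma \ref{survival}). The estimate is sharp only at small fugacity, so we then change measure (Section \ref{secchange}).
\item[(2)] Our examples are a variant of the construction of Hefty, Horn, King and Pfender \cite{hhkp}, who overlay two blow-ups of random graphs. (Blow-ups were used for $R(3,k)$ earlier in \cite{cjms}.) We take the density larger than theirs by a factor of order $\sqrt{\log n}$. The resulting graphs have independent sets much larger than $\sqrt{n}$, so we must count the independent sets of every size (Section \ref{seccount}).
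\end{itemize}
To finish (2), we divide a first moment bound for the sets of atypical size by a lower bound for the total weight. This kind of transfer was applied to independent sets by Coja-Oghlan and Efthymiou \cite{coe}. As in Heilman's treatment of random trees \cite{heilman}, the lower bound we divide by holds deterministically.

\subsection{Open Questions}

\begin{question}
What is the minimum of $\av_{G}(n^{\gamma})$ over triangle-free graphs on $n$ vertices, for fixed $\gamma>0$? For large $\gamma$ this amounts to finding the asymptotics of $R(3,k)$.
\end{question}

\begin{question}
What is the minimum of $\av(G)$ over $K_{r}$-free graphs on $n$ vertices, for fixed $r\geq4$?
\end{question}

\subsection{Notation}

\begin{itemize}
\item $\ell:=\log n$, and $t_{+}:=\max(t,0)$.
\item $N(v)$ is the neighborhood of a vertex $v$, and $N[v]:=N(v)\cup\{v\}$.
\item $H(\cdot)$ is Shannon entropy, with natural logarithms.
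\item $W$ is the Lambert function, so $W(t)e^{W(t)}=t$ for $t>0$.
\end{itemize}

\section{Preliminaries}

The first and second derivatives of $\log Z_{G}(\lambda)$ with respect to $\log\lambda$ are the mean and the variance of $|\mathbf{I}|$. Therefore, for $0<\mu\leq\lambda$,
\begin{equation}\label{convex}
\av_{G}(\mu)\leq\av_{G}(\lambda),\qquad\log Z_{G}(\lambda)\leq\log Z_{G}(\mu)+\av_{G}(\lambda)\log(\lambda/\mu).
\end{equation}

Besides the usual Chernoff bounds, we use two estimates for a binomial random variable $X$ with parameters $M$ and $q$. For integers $j\geq1$ and real $y\geq1$,
\begin{equation}\label{tails}
\P(X\geq j)\leq\Big(\frac{eMq}{j}\Big)^{j},\qquad\P(X\leq j)\leq y^{j}e^{-qM(1-1/y)}.
\end{equation}
The first is a union bound, and the second is Markov's inequality for $y^{-X}$.

The only other result that our proofs quote is the following.

\begin{theorem}[{\cite[Theorems 3 and 4]{djpr}}]\label{occ}
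Let $G$ be triangle-free, with $n$ vertices and maximum degree at most $d$. Let $\lambda>0$ and $w:=W(d\log(1+\lambda))$. Then
$$\av_{G}(\lambda)\geq\frac{\lambda}{1+\lambda}\cdot\frac{wn}{d\log(1+\lambda)},\qquad\log Z_{G}(\lambda)\geq\frac{(w^{2}+2w)n}{2d}.$$
\end{theorem}

The next statements are also from \cite{djpr}. We recall the derivation, since we need them at a general fugacity.

\begin{cor}[\textbf{Deterministic Lower Bounds}]\label{lower}
Fix $\lambda>0$, and let $G$ be triangle-free on $n$ vertices.
\begin{itemize}
\item[(i)] If $G$ has maximum degree at most $d$, then as $d\to\infty$,
$$\av_{G}(\lambda)\geq(1-o(1))\frac{n\log d}{d},\qquad\log Z_{G}(\lambda)\geq(1-o(1))\frac{n\log^{2}d}{2d}.$$
\item[(ii)] As $n\to\infty$, we have $\log Z_{G}(\lambda)\geq(\kappa/4-o(1))\ell\sqrt{n}$.
\end{itemize}
\end{cor}
\begin{proof}
We have $W(t)\sim\log t$ as $t\to\infty$. For the first bound in (i), use Theorem \ref{occ} at fugacity $1/\log d$, and then \eqref{convex}. The second bound is immediate from Theorem \ref{occ}.

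For (ii), put $d:=\lceil\ell\sqrt{n}/(2\kappa)\rceil$. If all degrees are at most $d$, apply (i). Otherwise some neighborhood is an independent set of more than $d$ vertices, and then $\log Z_{G}(\lambda)\geq d\log(1+\lambda)\geq\kappa\ell\sqrt{n}/4$.
\end{proof}

\section{The Entropy Inequality}

In this section $G$ is triangle-free, $\mu>0$, and $\mathbf{I}$ has law $\P_{\mu}$. For each vertex $v$, let
$$p_{v}:=\P_{\mu}(v\in\mathbf{I}),\qquad Y_{v}:=|\mathbf{I}\cap N(v)|.$$
Given that $Y_{v}=0$, the vertex $v$ is occupied with probability $\mu/(1+\mu)$. So
\begin{equation}\label{free}
\P_{\mu}(Y_{v}=0)=\frac{1+\mu}{\mu}\,p_{v},\qquad 0<p_{v}<\mu.
\end{equation}

\begin{lemma}[\textbf{Thinning Lemma}]\label{survival}
For every vertex $v$ and every $0<\theta<1$,
$$\E_{\mu}(1-\theta)^{Y_{v}}\leq\P_{\mu}(Y_{v}=0)^{\theta/(1+\mu)}.$$
\end{lemma}
\begin{proof}
Put $\gamma:=\theta/(1+\mu)$. Condition on $J:=\mathbf{I}\setminus N[v]$, and let $U$ be the set of neighbors of $v$ that have no neighbor in $J$. Since $G$ is triangle-free, $U$ is independent. So $\mathbf{I}\cap N[v]$ is either $\{v\}$, with weight $\mu$, or an arbitrary subset $A\subseteq U$, with weight $\mu^{|A|}$. Writing $\xi:=(1+\mu)^{|U|}$, we get
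$$\P_{\mu}(Y_{v}=0\,|\,J)=\frac{\mu+1}{\mu+\xi},\qquad
\E_{\mu}[(1-\theta)^{Y_{v}}\,|\,J]=\frac{\mu+(1+\mu-\theta\mu)^{|U|}}{\mu+\xi}.$$
Now
$$1+\mu-\theta\mu=(1+\mu)(1-\gamma\mu)\leq(1+\mu)e^{-\gamma\mu}\leq(1+\mu)^{1-\gamma}.$$
Hence the last numerator is at most $\mu+\xi^{1-\gamma}$. By H\"older's inequality,
$$\mu+\xi^{1-\gamma}=\mu^{1-\gamma}\mu^{\gamma}+\xi^{1-\gamma}1^{\gamma}\leq(\mu+\xi)^{1-\gamma}(\mu+1)^{\gamma}.$$
Therefore $\E_{\mu}[(1-\theta)^{Y_{v}}\,|\,J]\leq\P_{\mu}(Y_{v}=0\,|\,J)^{\gamma}$. Average over $J$ and use the concavity of $t\mapsto t^{\gamma}$.
\end{proof}

\begin{lemma}[\textbf{Entropy Bound}]\label{entlem}
Let $k:=\av_{G}(\mu)$. Then
$$\log Z_{G}(\mu)\leq k\Big(2+\frac{1+\mu}{2}\log\frac{\mu n}{k}\Big).$$
\end{lemma}
\begin{proof}
Let $\sigma_{v}$ be the indicator of $\{v\in\mathbf{I}\}$. Let $t=(t_{v})$ be independent uniform random variables in $[0,1]$, independent of $\mathbf{I}$. For almost every fixed $t$, the chain rule gives
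$$H(\mathbf{I})=\sum_{v}H\big(\sigma_{v}\,\big|\,(\sigma_{u})_{u\colon t_{u}<t_{v}}\big).$$
Let $B_{v}$ be the event that $\mathbf{I}$ contains no neighbor $u$ of $v$ with $t_{u}<t_{v}$, and put $b_{v}(t):=\P(B_{v}\,|\,t)$. For fixed $t$, this event is determined by the conditioning variables in the term for $v$. Also, $\sigma_{v}=0$ off $B_{v}$. Let $h$ be the binary entropy function, which satisfies $h(x)\leq x\log(e/x)$. The term for $v$ is then at most
$$b_{v}(t)\,h\Big(\frac{p_{v}}{b_{v}(t)}\Big)\leq p_{v}\log\frac{e\,b_{v}(t)}{p_{v}}.$$

We next average over $t$. We have $\E[b_{v}(t)\,|\,t_{v}=\theta]=\E_{\mu}(1-\theta)^{Y_{v}}$. By Jensen's inequality, Lemma \ref{survival} and \eqref{free},
$$\E\log b_{v}(t)\leq\int_{0}^{1}\frac{\theta}{1+\mu}\log\P_{\mu}(Y_{v}=0)\,d\theta=\beta\log\frac{(1+\mu)p_{v}}{\mu},\qquad\beta:=\frac{1}{2(1+\mu)}.$$
Since $\log Z_{G}(\mu)=H(\mathbf{I})+k\log\mu$ and $k=\sum_{v}p_{v}$, it follows that
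$$\log Z_{G}(\mu)\leq\sum_{v}p_{v}\Big(1+\beta\log(1+\mu)+(1-\beta)\log\frac{\mu}{p_{v}}\Big).$$
Here $\beta\log(1+\mu)\leq1$ and $1-\beta\leq(1+\mu)/2$, while $\log(\mu/p_{v})>0$ by \eqref{free}. Finally, concavity gives $\sum_{v}p_{v}\log(\mu/p_{v})\leq k\log(\mu n/k)$.
\end{proof}

For $0<b\leq1$, the function $t\mapsto t(2+b\log(n/t))$ is increasing on $(0,n]$. So Lemma \ref{entlem} implies that, whenever $0<\mu\leq1$ and $\av_{G}(\mu)\leq K\leq n$,
\begin{equation}\label{usable}
\log Z_{G}(\mu)\leq K\Big(2+\frac{1+\mu}{2}\log\frac{n}{K}\Big).
\end{equation}

\section{Change of Measure and the Lower Bound}\label{secchange}

The coefficient in \eqref{usable} is close to $1/2$ only when $\mu$ is small. The cost of lowering the fugacity turns out to be of smaller order.

\begin{proof}[Proof of Theorem \ref{entthm}]
Let $K:=\av(G)$ and $\mu:=1/\log(en/K)\leq1$. By \eqref{convex} and \eqref{usable},
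$$\log i(G)\leq K\Big(2+\frac{1}{2}\log\frac{n}{K}+\frac{\mu}{2}\log\frac{n}{K}+\log\frac{1}{\mu}\Big).$$
The third term in the parentheses is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume that $\eta<\kappa$. Choose $\gamma>0$ so small that
\begin{equation}\label{gammachoice}
(1/4+\gamma)(\kappa-\eta+\gamma)<\kappa/4,
\end{equation}
and put $\delta:=\gamma^{2}$. Suppose that the asserted bound fails for $G$. Set
$$\mu:=\lambda n^{-\gamma},\qquad K:=(\kappa-\eta+\gamma)\sqrt{n}.$$
Keeping only the independent sets of size at most $(\kappa-\eta)\sqrt{n}$, we find
\begin{equation}\label{compare}
Z_{G}(\mu)\geq n^{-\gamma(\kappa-\eta)\sqrt{n}}\,n^{-\delta\sqrt{n}}Z_{G}(\lambda)=n^{-\gamma K}Z_{G}(\lambda).
\end{equation}
Therefore
$$\P_{\mu}\big(|\mathbf{I}|\geq K+1/\gamma\big)\leq n^{-\gamma K-1}\frac{Z_{G}(\lambda)}{Z_{G}(\mu)}\leq\frac{1}{n},$$
so $\av_{G}(\mu)\leq K+1/\gamma+1$. Since $\mu\to0$ and $K$ has order $\sqrt{n}$, inequality \eqref{usable} yields $\log Z_{G}(\mu)\leq(1/4+o(1))K\ell$. Using \eqref{compare} once more,
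$$\log Z_{G}(\lambda)\leq(1/4+\gamma+o(1))(\kappa-\eta+\gamma)\,\ell\sqrt{n}.$$
For large $n$, this contradicts Corollary \ref{lower}(ii), by \eqref{gammachoice}.
\end{proof}

\section{A Random Triangle-Free Graph}\label{secgraph}

Both upper bounds will come from the following statement. Put $c_{*}:=1/(2\kappa)$.

\begin{prop}[\textbf{Construction}]\label{construct}
Fix $\lambda>0$, $0<c_{0}<c_{1}<c_{*}$ and $0<\eta<1$. Let $n$ be sufficiently large, let $c\in[c_{0},c_{1}]$, and put
$$k:=\frac{\sqrt{n}}{2c},\qquad L:=\frac{\ell\sqrt{n}}{8c}.$$
There is a triangle-free graph $G$ on $n$ vertices, with maximum degree at most $(1+\eta)c\ell\sqrt{n}$, such that
$$|\log Z_{G}(\lambda)-L|\leq\eta L,\qquad\P_{\lambda}\big(\big||\mathbf{I}|-k\big|>\eta k\big)\leq n^{-2}.$$
In particular, $|\av_{G}(\lambda)-k|\leq2\eta k$.
\end{prop}

Fix $0<\epsilon<10^{-5}$, to be chosen in Section \ref{secproofs}. Implicit constants may depend on $\lambda,c_{0},c_{1},\epsilon$, and all estimates are uniform in $c\in[c_{0},c_{1}]$. Define
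$$q:=\frac{c\ell}{2\sqrt{n}},\qquad N:=\lceil n^{1-\epsilon}\rceil,\qquad m_{0}:=\lceil4k\rceil,\qquad\tau:=n^{1/2-4\epsilon}.$$
We will repeatedly use the relations
\begin{equation}\label{params}
\ell=4qk,\qquad L=qk^{2}=k\ell/4,\qquad\ell m_{0}=(16+o(1))L.
\end{equation}

\begin{definition}[\textbf{The Random Graph}]
Let $R_{1},R_{2}$ be Erd\H{o}s--R\'enyi graphs on $[N]$ with edge probability $q$. Let $\phi_{1},\phi_{2}\colon[n]\to[N]$ be uniformly random maps. These four objects are independent. We call $i\in\{1,2\}$ a \textbf{color}, and write $i'$ for the other color.
\begin{itemize}
\item The \textbf{star} of color $i$ with center $x\in[N]$ is
$$S_{i}(x):=\{v\in[n]\colon\phi_{i}(v)\text{ is adjacent to }x\text{ in }R_{i}\}.$$
Stars with different colors or different centers are regarded as distinct.
\item A pair $uv$ in $[n]$ is an \textbf{$i$-edge} if $\phi_{i}(u)\phi_{i}(v)$ is an edge of $R_{i}$.
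\item A pair is \textbf{closed} if some star, of either color, contains it.
\end{itemize}
The graph $G$ has vertex set $[n]$. Its edges are the $1$-edges and $2$-edges that are not closed.
\end{definition}

The graph $G$ is triangle-free. Indeed, in a triangle, two of the sides, say $wu$ and $wv$, would be $i$-edges for the same $i$. Then $u,v\in S_{i}(\phi_{i}(w))$, so $uv$ would be closed. Note also that
\begin{equation}\label{nbhd}
N(v)\subseteq S_{1}(\phi_{1}(v))\cup S_{2}(\phi_{2}(v)),\qquad\forall\,v\in[n].
\end{equation}

Given $I\subseteq[n]$, call a star $S$ \textbf{heavy} for $I$ if $|S\cap I|\geq\tau$, and \textbf{light} otherwise. The next lemma says, in particular, that only heavy stars can close many of the colored edges inside $I$. It is proved in Section \ref{appendix}.

\begin{lemma}\label{good}
There is a constant $A=A(c_{0},\epsilon)$ such that, with probability $1-o(1)$, the following hold for both colors $i$.
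\begin{itemize}
\item[(a)] The graph $R_{i}$ has maximum degree at most $2qN$. Each fiber of $\phi_{i}$ has at most $2n^{\epsilon}$ elements. Each star has at most $(1+1/\ell)qn$ elements.
\item[(b)] Any two distinct stars have at most $n^{2\epsilon}$ common elements.
\item[(c)] For every $V\subseteq[N]$ with $|V|\leq m_{0}$, at most $A\sqrt{n}$ edges of $R_{i}[V]$ lie in a triangle of $R_{i}$.
\item[(d)] Let $I\subseteq[n]$ with $|I|\leq m_{0}$, and let $\Lambda_{i}(I)$ be the set of pairs in $I$ that are contained in a light star of color $i$. At most $A\sqrt{n}$ edges of $R_{i'}$ are images under $\phi_{i'}$ of pairs in $\Lambda_{i}(I)$.
\end{itemize}
\end{lemma}

We write $\mathcal{E}$ for the event in Lemma \ref{good}.

\section{Counting Independent Sets of Each Size}\label{seccount}

\subsection{The Profile of a Set}

Let $I\subseteq[n]$ have size $m\leq m_{0}$. For each color $i$, we make the following definitions.
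\begin{itemize}
\item $X_{i}$ is the set of centers of the stars of color $i$ that are heavy for $I$, and $H_{i}$ is the set of elements of $I$ lying in at least one of these stars.
\item $T_{i}$ consists of the least element of $(I\setminus H_{i})\cap\phi_{i}^{-1}(y)$, for each $y\notin X_{i}$ for which this set is nonempty. Put $r_{i}:=|T_{i}|$.
\item $O_{i}$ is the set of pairs in $T_{i}$ that lie in none of the stars $S_{i'}(x)$, $x\in X_{i'}$.
\item $u_{i}:=\max_{x}|I\cap S_{i}(x)|$.
\end{itemize}
The \textbf{profile} of $I$ is the triple $(m,g,M)$, where
$$g:=r_{1}+r_{2}-m,\qquad M:=|O_{1}|+|O_{2}|.$$
Note that $|g|\leq m$, so the number of possible profiles is polynomial in $n$. Informally, $g$ counts the vertices of $I$ that are chosen freely, and $M$ counts the pairs that must avoid being edges.

Let $s:=\lceil2m_{0}/\tau\rceil=O(n^{4\epsilon})$. On $\mathcal{E}$, we have
\begin{equation}\label{fewheavy}
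|X_{1}|+|X_{2}|<s.
\end{equation}
Indeed, by Lemma \ref{good}(b), any $s$ heavy stars would cover at least $s\tau-s^{2}n^{2\epsilon}>m_{0}$ elements of $I$.

\begin{lemma}[\textbf{First Moment Bound}]\label{moment}
With probability $1-o(1)$, the event $\mathcal{E}$ occurs and, for every $(m,g,M)$ with $m\leq m_{0}$, the number of independent sets of $G$ with this profile is at most
$$\exp\big(g\ell/2-qM+11\epsilon\ell m_{0}\big).$$
\end{lemma}
\begin{proof}
Suppose that $\mathcal{E}$ occurs and that $I$ is independent with profile $(m,g,M)$. Then the following hold for both colors.
\begin{itemize}
\item[(1)] Every $x\in X_{i}$ has degree at most $2qN$ in $R_{i}$.
\item[(2)] For each $v\in I\setminus T_{i}$, the point $\phi_{i}(v)$ lies in $X_{i}\cup\phi_{i}(T_{i})$ or is adjacent in $R_{i}$ to a point of $X_{i}$.
\item[(3)] The map $\phi_{i}$ is injective on $T_{i}$, and $\phi_{i}(T_{i})\cap X_{i}=\emptyset$. Also $|O_{1}|+|O_{2}|=M$.
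\item[(4)] At most $2A\sqrt{n}$ of the pairs in $\phi_{i}(O_{i})$ are edges of $R_{i}$.
\end{itemize}
Only (4) needs an explanation. An $i$-edge in $O_{i}$ must be closed, since $I$ is independent. If it lies in a star of color $i$, then its image lies in a triangle of $R_{i}$. If it lies in a star of color $i'$, then that star is light, by the definition of $O_{i}$. So (4) follows from Lemma \ref{good}(c) and (d).

Now fix sets $I,X_{1},X_{2},T_{1},T_{2}$ in advance, subject to $|I|=m$, $T_{i}\subseteq I$, $|T_{1}|+|T_{2}|=m+g$ and \eqref{fewheavy}. The number of choices is at most
$$\binom{n}{m}(N+1)^{2s}4^{m}\leq\exp\big(m\ell/2+O(\sqrt{n})\big).$$
Here we used $\binom{n}{m}\leq(en/m)^{m}$ and $m\log(e\sqrt{n}/m)\leq\sqrt{n}$. Define $O_{i}$ from these fixed sets as before. We bound the probability of (1)--(4) by exposing the randomness in three stages.

First expose all pairs of $R_{i}$ that meet $X_{i}$, and the values of $\phi_{i}$ on $T_{i}$, for both colors. If (1) holds, then (2) confines $\phi_{i}(v)$ to a known set of size at most
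$$s(2qN+1)+m_{0}\leq n^{1/2+4\epsilon}.$$

Next expose $\phi_{i}$ on $I\setminus T_{i}$. Over both colors these are $2m-(m+g)=m-g$ independent uniform values. So the conditional probability of (2) is at most $n^{-(1/2-5\epsilon)(m-g)}$.

At this point $O_{1}$ and $O_{2}$ are determined. If (3) holds, their images consist of $M$ distinct pairs of $R_{1}$ and $R_{2}$, none of which has been exposed. Apply \eqref{tails} with $y=\ell$, noting that $qM/\ell=O(\sqrt{n})$. The conditional probability of (4) is at most
$$\ell^{O(\sqrt{n})}e^{-qM(1-1/\ell)}=\exp\big(-qM+o(\ell\sqrt{n})\big).$$

We multiply these three estimates and use $m-g\leq2m_{0}$. The expectation of the number of independent sets with profile $(m,g,M)$, multiplied by the indicator of $\mathcal{E}$, is at most
$$\exp\big(g\ell/2-qM+10\epsilon\ell m_{0}+o(\ell\sqrt{n})\big).$$
Markov's inequality and a union bound over the profiles complete the proof.
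\end{proof}

For the rest of the construction, fix an outcome for which the conclusion of Lemma \ref{moment} holds.

\begin{lemma}\label{open}
Every set $I$ of size $m\leq m_{0}$ satisfies
$$2M\geq(r_{1}-u_{2})_{+}^{2}+(r_{2}-u_{1})_{+}^{2}-o(n).$$
If $g\geq0$, then also $M\geq gm-o(n)$.
\end{lemma}
\begin{proof}
Put $z:=|T_{1}\cap H_{2}|$, and put $z_{x}:=|T_{1}\cap S_{2}(x)|$ for $x\in X_{2}$. Each $z_{x}$ is at most $\min(z,u_{2})$. By Lemma \ref{good}(b) and \eqref{fewheavy},
$$\sum_{x\in X_{2}}z_{x}\leq z+s^{2}n^{2\epsilon}=z+o(\sqrt{n}).$$
Hence
$$2|O_{1}|\geq r_{1}(r_{1}-1)-\sum_{x\in X_{2}}z_{x}^{2}\geq r_{1}^{2}-z\min(z,u_{2})-o(n).$$
Since $z\leq r_{1}$, we get $2|O_{1}|\geq r_{1}(r_{1}-u_{2})_{+}-o(n)$. The same holds with the colors exchanged, which proves the first claim.

The sets $H_{2}$ and $T_{2}$ are disjoint, so $z\leq m-r_{2}=r_{1}-g$. Therefore
$$2|O_{1}|\geq r_{1}^{2}-(r_{1}-g)^{2}-o(n)=2gr_{1}-g^{2}-o(n).$$
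Add the corresponding bound for $O_{2}$, and use $r_{1}+r_{2}=m+g$.
\end{proof}

By Lemma \ref{open} and \eqref{params}, the main term in Lemma \ref{moment} satisfies
\begin{equation}\label{exponent}
g\ell/2-qM\leq
\begin{cases}
qg(2k-m)+o(L),&g\geq0,\\
-|g|\ell/2,&g<0.
\end{cases}
\end{equation}

\subsection{Small Sets}

\begin{lemma}\label{small}
For every $m\leq m_{0}$,
$$x_{m}(G)\leq\exp\Big(\big(L-q(m-k)^{2}\big)_{+}+200\epsilon L\Big).$$
\end{lemma}
\begin{proof}
Since $g\leq m$, the right side of \eqref{exponent} is at most
$$qm(2k-m)_{+}+o(L)=\big(L-q(m-k)^{2}\big)_{+}+o(L).$$
Sum the bound of Lemma \ref{moment} over $g$ and $M$, and use $11\epsilon\ell m_{0}=(176+o(1))\epsilon L$.
\end{proof}

\subsection{Large Sets}

Put $t:=14\sqrt{\epsilon}\,m_{0}$.

\begin{lemma}[\textbf{Two Stars Cover a Large Set}]\label{large}
For every independent set $I$ with $|I|\geq m_{0}$, there are $x_{1},x_{2}\in[N]$ such that
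$$|I\setminus(S_{1}(x_{1})\cup S_{2}(x_{2}))|\leq5t.$$
If $|I|=m_{0}$, then $5t$ can be replaced by $t$.
\end{lemma}
\begin{proof}
First let $|I|=m_{0}$. At least one independent set has the profile of $I$, so Lemma \ref{moment} gives
\begin{equation}\label{exists}
g\ell/2-qM\geq-11\epsilon\ell m_{0}.
\end{equation}
Since $m_{0}\geq4k$ and $2qk=\ell/2$, the right side of \eqref{exponent} is at most $-|g|\ell/2+o(L)$ in both cases. Hence $|g|\leq23\epsilon m_{0}$.

Returning to \eqref{exists}, we obtain $qM\leq23\epsilon\ell m_{0}$. As $\ell/q=4k\leq m_{0}$, this gives $M\leq23\epsilon m_{0}^{2}$. By Lemma \ref{open},
$$(r_{1}-u_{2})_{+}+(r_{2}-u_{1})_{+}\leq10\sqrt{\epsilon}\,m_{0}.$$
Consequently,
$$m_{0}-u_{1}-u_{2}=(r_{1}-u_{2})+(r_{2}-u_{1})-g\leq13\sqrt{\epsilon}\,m_{0}.$$
The two stars attaining $u_{1}$ and $u_{2}$ share at most $n^{2\epsilon}$ vertices. So together they miss at most $t$ elements of $I$.

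Now let $|I|\geq m_{0}$. Choose $x_{i}$ to maximize the size of $A_{i}:=I\cap S_{i}(x_{i})$, and let $E:=I\setminus(A_{1}\cup A_{2})$. Suppose that $|E|>5t$. Since $9t+3\leq m_{0}$, there is $I'\subseteq I$ of size $m_{0}$ that contains at least $5t$ elements of $E$ and at least $\min(|A_{i}|,2t)$ elements of each $A_{i}$.

By the first case, some union $S_{1}(y_{1})\cup S_{2}(y_{2})$ misses at most $t$ elements of $I'$. One of these two stars, say $S_{i}(y_{i})$, must then contain at least $2t$ elements of $E$. This implies $y_{i}\neq x_{i}$. It also implies $|A_{i}|\geq2t$, by the choice of $x_{i}$. So $I'$ contains at least $2t$ elements of the star $S_{i}(x_{i})$, which is distinct from both $S_{1}(y_{1})$ and $S_{2}(y_{2})$. By Lemma \ref{good}(b), the union misses at least $2t-2n^{2\epsilon}>t$ elements of $I'$. This is a contradiction.
\end{proof}

\section{Proofs of the Upper Bounds}\label{secproofs}

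\begin{proof}[Proof of Proposition \ref{construct}]
Take the graph $G$ fixed in Section \ref{seccount}. By \eqref{nbhd} and Lemma \ref{good}(a), its maximum degree is at most $(1+1/\ell)c\ell\sqrt{n}$. So Corollary \ref{lower}(i) gives
\begin{equation}\label{denominator}
\log Z_{G}(\lambda)\geq(1-o(1))L.
\end{equation}

For $m\leq m_{0}$, we have $\lambda^{m}=e^{o(L)}$. Lemma \ref{small} therefore gives
\begin{align}
\sum_{m\leq m_{0}}x_{m}(G)\lambda^{m}&\leq\exp\big((1+200\epsilon+o(1))L\big),\label{allsmall}\\
\sum_{\substack{m\leq m_{0}\\|m-k|>\eta k}}x_{m}(G)\lambda^{m}&\leq\exp\big((1-\eta^{2}+200\epsilon+o(1))L\big).\label{badsmall}
\end{align}

By Lemma \ref{large}, a larger independent set is specified by two centers, a subset of the union of their stars, and at most $5t$ further vertices. Thus
$$\sum_{m>m_{0}}x_{m}(G)\lambda^{m}\leq N^{2}(1+\lambda)^{2(1+1/\ell)qn}(1+\lambda n)^{5t}.$$
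Now $2qn\log(1+\lambda)=4c^{2}\kappa^{2}L=(c/c_{*})^{2}L$. Also $5t\ell=(1120+o(1))\sqrt{\epsilon}\,L$, by \eqref{params}. Hence
\begin{equation}\label{badlarge}
\sum_{m>m_{0}}x_{m}(G)\lambda^{m}\leq\exp\Big(\big((c_{1}/c_{*})^{2}+1120\sqrt{\epsilon}+o(1)\big)L\Big).
\end{equation}

Choose $\epsilon$ so small that $200\epsilon<\eta^{2}$ and $(c_{1}/c_{*})^{2}+1120\sqrt{\epsilon}<1$. Dividing the sum of \eqref{badsmall} and \eqref{badlarge} by $Z_{G}(\lambda)$ and using \eqref{denominator}, we get
$$\P_{\lambda}\big(\big||\mathbf{I}|-k\big|>\eta k\big)\leq e^{-\Omega(L)}\leq n^{-2}.$$
The estimate for $\log Z_{G}(\lambda)$ follows from \eqref{denominator}, \eqref{allsmall} and \eqref{badlarge}. The estimate for $\av_{G}(\lambda)$ follows because $|\mathbf{I}|\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Proposition \ref{construct}, letting $c\to c_{*}$ and $\eta\to0$ sufficiently slowly as $n\to\infty$. Then $k/\sqrt{n}\to1/(2c_{*})=\kappa$.
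\end{proof}

\begin{proof}[Proof of Theorem \ref{degthm}]
The lower bound follows from Corollary \ref{lower}(i) and Theorem \ref{main}(i).

For the upper bound, fix $0<\eta<1$, and set
$$c_{1}:=(1-\eta)c_{*},\qquad c_{0}:=c_{1}/2,\qquad D:=d/(1+\eta).$$
Let $n_{0}$ be the least positive integer with $c_{1}\sqrt{n_{0}}\log n_{0}\geq D$. As $d\to\infty$, both $n$ and $n_{0}$ tend to infinity, and $\log n_{0}\sim2\log d$.

If $n<n_{0}$, apply Proposition \ref{construct} with $c=c_{1}$. The resulting graph has maximum degree at most $d$, and
$$\av_{G}(\lambda)\leq\frac{1+2\eta}{1-\eta}\,\kappa\sqrt{n}.$$

If $n\geq n_{0}$, write $n$ as a sum of integers $n_{j}\in[n_{0},2n_{0})$. For large $d$, each number $c^{(j)}:=D/(\sqrt{n_{j}}\log n_{j})$ lies in $[c_{0},c_{1}]$. Proposition \ref{construct} gives a triangle-free graph on $n_{j}$ vertices, of maximum degree at most $d$, whose average is at most
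$$(1+2\eta)\frac{\sqrt{n_{j}}}{2c^{(j)}}=(1+2\eta)(1+\eta+o(1))\frac{n_{j}\log d}{d}.$$
Let $G$ be the disjoint union of these graphs. The quantity $\av_{G}(\lambda)$ is additive over disjoint unions, so it is at most $(1+2\eta)(1+\eta+o(1))n(\log d)/d$. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Here $\lambda=1$. Let $\Delta$ be the maximum degree of $G_{n}$. By Theorem \ref{entthm},
$$\alpha(G_{n})\log2\leq\log i(G_{n})\leq(\kappa/4+o(1))\ell\sqrt{n}.$$
Since $\log2=\kappa^{2}/2$, it follows that $\Delta\leq\alpha(G_{n})\leq(1+o(1))\ell\sqrt{n}/(2\kappa)$.

Suppose that $\Delta\leq(1-\eta)\ell\sqrt{n}/(2\kappa)$ for some fixed $\eta>0$ and infinitely many $n$. For those $n$, Corollary \ref{lower}(i) gives $\av(G_{n})\geq(\kappa-o(1))\sqrt{n}/(1-\eta)$. This contradicts the hypothesis.
\end{proof}

\begin{remark}\label{sharprk}
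For $\lambda=1$ and $\eta\to0$, the graphs of Proposition \ref{construct} satisfy
$$\log i(G)\sim\frac{k\ell}{4}\sim\frac{1}{2}\,\av(G)\log\frac{n}{\av(G)}.$$
So the constant $1/2$ in Theorem \ref{entthm} cannot be lowered.
\end{remark}

\section{Appendix: Proof of Lemma \ref{good}}\label{appendix}

We use several times that a set of at most $n$ elements has at most $(n+1)^{m_{0}}=e^{O(\ell\sqrt{n})}$ subsets of size at most $m_{0}$.

\medskip
\noindent\emph{Proof of (a).} Since $qN\geq n^{1/2-\epsilon}$ for large $n$, Chernoff bounds show that all degrees of $R_{i}$ are at most $(1+1/(3\ell))qN$, with probability $1-o(1)$. Given such an $R_{i}$, the size of each star is binomial with mean at most $(1+1/(3\ell))qn$. The size of each fiber is binomial with mean at most $n^{\epsilon}$. Apply Chernoff bounds and a union bound again.

\medskip
\noindent\emph{Proof of (b).} Two given vertices of $R_{i}$ have at least $j$ common neighbors with probability at most $(Nq^{2})^{j}=n^{-\epsilon j+o(1)}$, for fixed $j$. So, with probability $1-o(1)$,
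\begin{equation}\label{codeg}
\text{any two vertices of $R_{i}$ have at most $3/\epsilon$ common neighbors.}
\end{equation}
Together with (a), this shows that two stars of the same color share at most $6n^{\epsilon}/\epsilon\leq n^{2\epsilon}$ elements. Given $R_{1}$ and $R_{2}$ as in (a), the size of the intersection of two stars of different colors is binomial with mean at most $4q^{2}n=O(\ell^{2})$. By \eqref{tails} and a union bound, all such intersections have size at most $n^{2\epsilon}$ with probability $1-o(1)$.

\medskip
\noindent\emph{Proof of (c).} We use the Erd\H{o}s--Tetali argument \cite{et}. Fix $V$, and put $j:=\lceil3m_{0}/\epsilon\rceil$. At most $m_{0}^{2}N$ triples have two or more points in $V$. The probability that $j$ of them form pairwise edge-disjoint triangles of $R_{i}$ is at most
$$\frac{(m_{0}^{2}Nq^{3})^{j}}{j!}\leq\Big(\frac{em_{0}^{2}Nq^{3}}{j}\Big)^{j}\leq n^{-\epsilon j/2}\leq n^{-3m_{0}/2}.$$
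So, with probability $1-o(1)$, this happens for no $V$. Every triangle with an edge in $V$ shares an edge with some member of a maximal edge-disjoint family of such triangles. By \eqref{codeg}, there are therefore at most $9j/\epsilon=O(\sqrt{n})$ triangles with an edge in $V$.

\medskip
\noindent\emph{Proof of (d).} We first show that, with probability $1-o(1)$,
\begin{equation}\label{lightpairs}
|\Lambda_{i}(I)|\leq n^{1-\epsilon/2},\qquad\forall\,I\subseteq[n]\text{ with }|I|\leq m_{0}.
\end{equation}
Condition on $\phi_{i}$, assuming that its fibers have size at most $2n^{\epsilon}$. Fix $I$, and put $V:=\phi_{i}(I)$. At most $2m_{0}n^{\epsilon}$ pairs in $I$ lie in a single fiber.

For $x\in[N]$, let $D_{x}$ be the number of neighbors of $x$ in $V$. If $S_{i}(x)$ is light, let $Q_{x}$ be the number of pairs in $I\cap S_{i}(x)$ whose elements lie in different fibers. Otherwise put $Q_{x}:=0$. Since $|I\cap S_{i}(x)|\leq2n^{\epsilon}D_{x}$, in both cases
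$$Q_{x}\leq\tau n^{\epsilon}D_{x}.$$

Consider first the centers $x\in V$. By \eqref{tails}, the graph $R_{i}[V]$ has at most $n^{1/2+\epsilon}$ edges, except with probability at most $\exp(-n^{1/2+\epsilon})$. In that case
$$\sum_{x\in V}Q_{x}\leq2\tau n^{\epsilon}n^{1/2+\epsilon}=2n^{1-2\epsilon}.$$

The variables $Q_{x}$ with $x\notin V$ are independent. Put $\theta:=1/(\tau n^{\epsilon}\ell)$, so that $\theta Q_{x}\leq D_{x}/\ell$. We use $e^{y}\leq1+ye^{y}$, and sum over the at most $m_{0}^{2}$ pairs that $Q_{x}$ can count. This gives
$$\E e^{\theta Q_{x}}\leq1+\theta\,\E\big[Q_{x}e^{D_{x}/\ell}\big]\leq1+\theta m_{0}^{2}q^{2}e^{2/\ell}\big(1+q(e^{1/\ell}-1)\big)^{m_{0}}=1+O(\theta m_{0}^{2}q^{2}),$$
because $m_{0}q=O(\ell)$. Now $Nm_{0}^{2}q^{2}=O(n^{1-\epsilon}\ell^{2})$ and $\theta n^{1-\epsilon/2}=n^{1/2+5\epsilon/2}/\ell$. By Markov's inequality,
$$\P\Big(\sum_{x\notin V}Q_{x}\geq\tfrac{1}{2}n^{1-\epsilon/2}\Big)\leq\exp(-n^{1/2+\epsilon}).$$
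A union bound over $I$ proves \eqref{lightpairs}.

Finally, condition on $R_{i},\phi_{1},\phi_{2}$, assuming \eqref{lightpairs}. For each $I$, the image of $\Lambda_{i}(I)$ under $\phi_{i'}$ is now a fixed set of at most $n^{1-\epsilon/2}$ pairs, and $R_{i'}$ is still unexposed. Put $j:=\lceil6m_{0}/\epsilon\rceil$. By \eqref{tails}, the probability that at least $j$ of these pairs are edges of $R_{i'}$ is at most
$$\Big(\frac{en^{1-\epsilon/2}q}{j}\Big)^{j}\leq n^{-\epsilon j/4}\leq n^{-3m_{0}/2}.$$
One more union bound over $I$ proves (d). \qed

\end{document}
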